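\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\Gh}{\widehat{\G}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\ggx}{(\Gs,\Xi)}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Cohomological Separability of Graphs of Polycyclic Groups]{Cohomological Separability of Graphs of Polycyclic Groups}
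\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which fundamental groups of finite graphs of virtually polycyclic groups have separable cohomology, i.e.\ are good in the sense of Serre. Nothing is assumed about the edge inclusions or about residual finiteness. The induced profinite topology must be full on every edge group, except along disjoint cycles whose two products of inclusion indices are coprime. This extends the classification of Cohen and Wykowski from infinite cyclic to virtually polycyclic fibres, and gives an explicit criterion for generalised Baumslag--Solitar groups of every rank. For free abelian fibres, we show that cohomological separability is detected in dimension two, follows from residual finiteness, and is decidable.
\end{abstract}
\maketitle

\section{Introduction}
One way to extract information about a group $\G$ from its finite quotients is to compare its cohomology with that of its profinite completion $\Gh$. The group has \emph{separable cohomology} if the map $\iota\colon\G\to\Gh$ induces isomorphisms $H^q(\Gh,M)\to H^q(\G,M)$ for all $q$ and all finite $\G$-modules $M$. This is the property that Serre called \emph{goodness} \cite[Section I.2.6]{Ser97}.

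The standard source of examples is a combination theorem. An efficient graph of groups whose fibres have separable cohomology has a fundamental group with separable cohomology \cite{GJZ08}, \cite[Proposition 4.3]{WZ10}. Here \emph{efficient} means that $\G$ is residually finite, and that each fibre is closed in the profinite topology of $\G$ and inherits its full profinite topology. Efficiency is not necessary: Lorensen proved that ascending HNN extensions of virtually polycyclic groups have separable cohomology \cite[Theorem 3.7]{Lor10}.

Cohen and Wykowski \cite[Theorem 1.2]{CW24} gave a complete answer for generalised Baumslag--Solitar (GBS) groups, where every fibre is infinite cyclic. Over a reduced graph, such a group has separable cohomology precisely when the vertex groups inherit their full profinite topology, or the graph is a cycle whose two products of inclusion indices are coprime. For GBS groups of rank $r$, whose fibres are all isomorphic to $\Z^r$, Lopez de Gamiz Zearra and Shepherd \cite{LS23} classified the residually finite examples. Barroso Rocha and Kochloukova \cite{BK26} showed that these have separable cohomology in dimension two and recorded the higher dimensions as open; that case can be settled by combining \cite{LS23} with \cite{Lor10}. We know of no earlier classification in any rank $r\geq2$.

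In this article, we settle the problem for all finite graphs of virtually polycyclic groups. Given a cycle $\Upsilon$ in the underlying graph, oriented coherently, let $n(\Upsilon)$ and $m(\Upsilon)$ be the products of the indices of its edge groups in their initial and terminal vertex groups, respectively. We call $\Upsilon$ \emph{coprime} if these numbers are finite and coprime, and \emph{strictly coprime} if in addition they are not both $1$. A graph of groups is \emph{reduced} if every edge whose group maps onto an adjacent vertex group is a loop. This can always be arranged by collapsing edges.

\begin{theorem}\label{Thm::A}
Let $\G=\pi_1\ggx$, where $\ggx$ is a reduced finite graph of virtually polycyclic groups. Then $\G$ has separable cohomology if and only if both of the following hold:
\begin{enumerate}
\item the strictly coprime cycles of $\Xi$ are pairwise disjoint; and
\item $\G$ induces the full profinite topology on the group of every edge which lies on no strictly coprime cycle.
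\end{enumerate}
\end{theorem}

In the absence of such cycles, we obtain a converse to the combination theorem. It applies, for instance, to every reduced tree of virtually polycyclic groups.

\begin{corollary}\label{Cor::Eff}
In the setting of Theorem~\ref{Thm::A}, suppose that $\Xi$ has no strictly coprime cycle. Then $\G$ has separable cohomology if and only if $\ggx$ is efficient.
\end{corollary}

When the Bass--Serre tree is locally finite, the criterion becomes explicit. The case of infinite cyclic fibres in the next statement is the theorem of Cohen and Wykowski.

\begin{theorem}\label{Thm::B}
In the setting of Theorem~\ref{Thm::A}, suppose that every edge inclusion has finite index. Then $\G$ has separable cohomology if and only if one of the following holds:
\begin{enumerate}
\item the graph $\Xi$ is a coprime cycle; or
\item the following equivalent conditions are satisfied:
\begin{enumerate}
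\item some normal subgroup of $\G$ is contained in every fibre with finite index;
\item $\G$ induces the full profinite topology on every vertex group.
\end{enumerate}
\end{enumerate}
If $\G$ is a GBS group of rank $r$, then (2) holds if and only if the image of the modular homomorphism $\G\to\GL_r(\Q)$ is conjugate into $\GL_r(\Z)$.
\end{theorem}

\begin{example}
Let $A,B$ be non-singular integer $r\times r$ matrices. The group
\[
\langle \Z^r,t \mid t(Ax)t^{-1}=Bx \text{ for } x\in\Z^r\rangle
\]
has separable cohomology if and only if $\gcd(\det A,\det B)=1$ or $BA^{-1}$ is conjugate into $\GL_r(\Z)$. For the CAT(0) group of Leary and Minasyan \cite{LM21}, the matrices $A$ and $B$ represent multiplication by $2-i$ and $2+i$ on $\Z[i]$. Both have determinant $5$, and $BA^{-1}$ has trace $6/5$. Hence this group does not have separable cohomology, although its two inclusion indices agree.
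\end{example}

For free abelian fibres of arbitrary ranks, we can say more.

\begin{theorem}\label{Thm::C}
Let $\G$ be the fundamental group of a finite graph of finitely generated free abelian groups.
\begin{enumerate}
\item If $\G$ has separable cohomology in dimension two, then it has separable cohomology.
\item If $\G$ is residually finite, then it has separable cohomology.
\item There is an algorithm which decides, from the graph and the matrices of the edge inclusions, whether $\G$ has separable cohomology.
\end{enumerate}
\end{theorem}

Parts (1) and (2) both fail for virtually nilpotent fibres; see Examples~\ref{Ex::Heis} and~\ref{Ex::Two}. We do not claim an algorithm for condition (2) of Theorem~\ref{Thm::A} with general polycyclic fibres.

Corollary~\ref{Cor::Eff} and Theorem~\ref{Thm::C} show that a \emph{tubular} group, i.e.\ one with vertex groups $\Z^2$ and edge groups $\Z$, has separable cohomology if and only if it is residually finite. In particular, residual finiteness of tubular groups is decidable. Hoda, Wise and Woodhouse \cite{HWW18} characterised the residually finite tubular groups and gave an algorithm in the case of a single vertex.

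As in \cite{CW24}, we study the topology induced on the fibres by means of Mayer--Vietoris sequences and dimension counts. In that paper the induced topology is computed explicitly, which we cannot do in the present generality. Instead, we work with the kernel $K(x)$ of the map from the profinite completion of a fibre to $\Gh$. Cohomological separability turns out to be equivalent to the invertibility of certain matrices built from the cohomology of these kernels. In the top degree, invertibility matches each vertex with an edge, and comparing the matchings for different primes produces the cycles.

Section~\ref{Sec::Prelim} collects background, and Section~\ref{Sec::Gen} establishes the criterion in terms of the groups $K(x)$. Cycles are treated in Section~\ref{Sec::Cycle}. Theorems~\ref{Thm::A} and~\ref{Thm::B} are proved in Section~\ref{Sec::General}, and Theorem~\ref{Thm::C} in Section~\ref{Sec::Ab}.

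\section{Preliminaries}\label{Sec::Prelim}

\subsection{Cohomological Separability}
Write $\Nc$ for the set of finite-index normal subgroups of $\G$. We use Serre's criterion \cite[Section I.2.6]{Ser97}, \cite[Lemma 3.1]{GJZ08}: the group $\G$ has separable cohomology if and only if
\begin{equation}\label{Eq::Serre}
\varinjlim_{N\in\Nc}H^q(N,\Fp)=0
\end{equation}
for all primes $p$ and all $q\geq1$. For $q=1$, equation \eqref{Eq::Serre} holds in every group. For $q=2$, it holds whenever $\G$ has separable cohomology in dimension two, by Shapiro's lemma.

Cohomological separability passes to subgroups and overgroups of finite index. If $\G$ has separable cohomology and $\cd(\G)<\infty$, then $\cd(\Gh)<\infty$, so $\Gh$ is torsion-free.

\subsection{Graphs of Groups}
We refer to \cite{Ser80} for Bass--Serre theory. Let $\ggx$ be a graph of groups over a finite connected graph, with fundamental group $\G$ and Bass--Serre tree $T$. The groups $\Gs(x)$, where $x$ is a vertex or an edge, are the \emph{fibres}. Each edge $e$ has two \emph{ends}, one at its initial vertex $d_0(e)$ and one at its terminal vertex $d_1(e)$. The \emph{index} of an end is the index of the corresponding edge inclusion. A \emph{cycle} is a subgraph homeomorphic to a circle, so loops are cycles.

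For $x\in T$ and $N\in\Nc$, we write $\G_x$ for the stabiliser of $x$, and put $N_x=N\cap\G_x$ and $X_N=N\backslash T$. Notions defined $\G$-invariantly on $T$ will also be applied to $\Xi$ and $X_N$.

A family of finite-index normal subgroups $M_x\trianglelefteq\Gs(x)$ is \emph{compatible} if, at every end, $M_e$ is the preimage of $M_v$. The quotients $\Gs(x)/M_x$ then form a graph of finite groups, whose fundamental group is virtually free. Hence the compatible families are exactly those of the form $(N\cap\Gs(x))_x$ with $N\in\Nc$. This observation and the next lemma are standard, and go back to \cite{Bau63}.

\begin{lemma}\label{Lem::Full}
If $\G$ induces the full profinite topology on every edge group, then it does so on every vertex group. If moreover the fibres are virtually polycyclic, then $\ggx$ is efficient.
\end{lemma}
\begin{proof}
Let $M\trianglelefteq\Gs(v)$ have finite index. Choose $N\in\Nc$ which meets each edge subgroup of $\Gs(v)$ inside $M$. Replacing $N\cap\Gs(v)$ by $N\cap M$ in the family $(N\cap\Gs(x))_x$ preserves compatibility. This proves the first claim.

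Subgroups of virtually polycyclic groups are closed in the profinite topology. So any reduced word remains reduced in the graph of finite groups given by a small enough compatible family. An element which is non-trivial, or lies outside a given fibre, therefore retains this property in a virtually free quotient in which the fibres have finite image. It then does so in a finite quotient too.
\end{proof}

\subsection{Polycyclic Groups and Their Completions}
Let $G$ be virtually polycyclic, of Hirsch length $h(G)$. We use the following facts; see \cite{Seg83} and \cite[Section I.2.6]{Ser97}. The group $G$ has separable cohomology, is virtually torsion-free, and has finitely many conjugacy classes of finite subgroups. It induces the full profinite topology on each subgroup $H$, so that $\widehat H\leq\widehat G$.

Take a finite normal series of $G$ with finite or abelian factors. Let $V(G)$ be the semisimplification of the $\Q G$-module $\bigoplus A\otimes\Q$, where $A$ runs over the abelian factors. It does not depend on the series, by the refinement theorem. As $G$ preserves a lattice in $V(G)$, the group $\widehat G$ acts continuously on $V(G)\otimes\Q_\ell$ for every prime $\ell$. The determinant of this action is a character
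\[
\omega_G\colon\widehat G\to\{\pm1\}.
\]
If $G$ is torsion-free, it is a Poincar\'e duality group of dimension $h(G)$ whose orientation character is $\omega_G$.

Let $H\leq G$. Intersecting the series with $H$ shows that the characteristic polynomial of an element of $\widehat H$ on $V(H)\otimes\Q_\ell$ divides that on $V(G)\otimes\Q_\ell$. If $H$ has finite index, then $V(H)$ is the restriction of $V(G)$, since semisimplicity in characteristic zero passes to subgroups of finite index.

Write $R(G)$ for the kernel of the action on $V(G)$, put $Q(G)=G/R(G)$, and let $\tau(G)$ be the largest finite normal subgroup of $G$.

\begin{lemma}\label{Lem::Radical}
Let $H$ have finite index in the virtually polycyclic group $G$.
\begin{enumerate}[(a)]
\item We have $R(H)=H\cap R(G)$ and $\tau(H)=H\cap\tau(G)$.
\item Some term of the lower central series of $R(G)$ lies in $\tau(G)$.
\item There is a positive isomorphism invariant $\vol$ of virtually polycyclic groups such that $\vol(H)=[Q(G):Q(H)]\vol(G)$.
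\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (a) follows from the remarks above. The second holds because the finite group $\tau(H)$ has finitely many conjugates in $G$, and so has finite normal closure by Dicman's lemma.

The group $R(G)$ has a finite normal series whose factors are finite or central. By theorems of Baer and Hall \cite[Section 14.5]{Rob96}, a group is finite-by-nilpotent if and only if some finite term of its upper central series has finite index. Induction along the series now shows that $R(G)$ is finite-by-nilpotent, which gives (b).

For (c), note that $Q(G)$ is a virtually soluble and completely reducible linear group. By the Lie--Kolchin theorem, it has a free abelian subgroup $L$ of finite index which is diagonalisable over $\mathbb C$. Send each element of $L$ to the vector of logarithms of the moduli of its diagonal entries. Only finitely many monic integer polynomials of degree $h(G)$ have all their roots in a given disc. Hence this homomorphism embeds $L$ as a discrete subgroup of $\mathbb R^{h(G)}$. Let $\vol(G)$ be the covolume of $L$ in its real span, divided by $[Q(G):L]$; the zero lattice has covolume $1$. The length of a vector depends only on the eigenvalues of the corresponding element, so $\vol(G)$ is independent of all choices. Taking $L\leq Q(H)$ yields the formula.
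\end{proof}

Let $L$ be a \emph{section} of $\widehat G$, i.e.\ a quotient of a closed subgroup. A Sylow $p$-subgroup $S$ of $L$ is $p$-adic analytic, and we write $\dim_pL$ for its dimension. This number is additive in extensions, and $\dim_p\widehat G=h(G)$. By Lazard \cite{Laz65} and Serre \cite{Ser65}, each group $H^q(S,\Fp)$ is finite, the group $S$ is virtually torsion-free, and if $S$ is torsion-free then it is a pro-$p$ Poincar\'e duality group of dimension $\dim_pL$. Indices of closed subgroups are understood as supernatural numbers.

\begin{lemma}\label{Lem::Top}
Let $L$ be a section of $\widehat G$ without $p$-torsion, let $d=\dim_pL$, and let $L'\leq L$ be closed.
\begin{enumerate}[(a)]
\item We have $\cd_pL=d$, the ring $H^*(L,\Fp)$ is finite, and $\dim H^d(L,\Fp)\leq1$.
\item Restriction $H^q(L,\Fp)\to H^q(L',\Fp)$ is injective for all $q$ if $p\nmid[L:L']$. It is zero for $q=d$ if $p\mid[L:L']$.
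\item If $L'$ is normal, $L/L'$ has no $p$-torsion and $d'=\dim_pL'$, then
\[
H^d(L,\Fp)\cong H^{d-d'}\big(L/L',H^{d'}(L',\Fp)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction to a subgroup of index prime to $p$ is injective. This gives (a) and the first half of (b).

Choose Sylow $p$-subgroups $S'\leq S$ of $L'$ and $L$. If $p\mid[L:L']$, then $S'$ lies in a subgroup $S''$ of index $p$ in $S$. The corestriction $H^d(S'',\Fp)\to H^d(S,\Fp)$ is a surjection between one-dimensional spaces, and its composite with restriction is multiplication by $p$. So restriction from $S$ to $S''$ vanishes in degree $d$, and (b) follows.

Part (c) is the corner term of the Hochschild--Serre spectral sequence.
\end{proof}

\begin{lemma}\label{Lem::Orientable}
Let $G$ be torsion-free and virtually polycyclic, let $K\trianglelefteq\widehat G$ be closed, and let $d=\dim_pK$. If $p=2$ or $\omega_G(K)=1$, then $H^d(K,\Fp)\cong\Fp$.
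\end{lemma}
\begin{proof}
Choose an open subgroup $U\geq K$ such that $U/K$ has no $p$-torsion, and such that $\omega_G(U)=1$ if $p$ is odd. The group $U$ is torsion-free, and
\[
H^{h(G)}(U,\Fp)\cong H^{h(G)}(U\cap G,\Fp)\neq0
\]
by Poincar\'e duality. Now apply parts (c) and (a) of Lemma~\ref{Lem::Top}.
\end{proof}

\section{Profinite Cohomology of Graphs of Groups}\label{Sec::Gen}
In this section, we reduce cohomological separability to linear algebra over the finite graphs $X_N$. To begin with, we assume only that $\G$ is finitely generated and that the fibres have separable cohomology. For $x\in T$, put
\[
K(x)=\ker\big(\widehat{\G_x}\to\Gh\big)=\bigcap_{N\in\Nc}\widehat{N_x},\qquad \overline\G_x=\overline{\iota(\G_x)}\cong\widehat{\G_x}/K(x).
\]
We call $x$ \emph{defective} if $K(x)\neq1$, that is, if $\G$ fails to induce the full profinite topology on $\G_x$. Fix a prime $p$, and set
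\[
F^q(x)=H^q(K(x),\Fp)=\varinjlim_{N\in\Nc}H^q(N_x,\Fp).
\]
Each end gives a restriction map $F^q(v)\to F^q(e)$, and each $g\in\G$ gives isomorphisms $F^q(x)\to F^q(gx)$ which commute with restriction.

Let $\Upsilon\subseteq\Xi$ be a subgraph. Write $C_V^q(\Upsilon,N)$ for the space of $N$-invariant families $s(v)\in F^q(v)$, indexed by the vertices of $T$ above $\Upsilon$. Define $C_E^q(\Upsilon,N)$ in the same way using edges, and let
\[
\hbar^q\colon C^q_V(\Upsilon,N)\to C^q_E(\Upsilon,N),\qquad(\hbar^qs)(e)=s(d_1e)|_{K(e)}-s(d_0e)|_{K(e)}.
\]
We omit $N$ to denote the union of these spaces over $\Nc$. We say that $\Upsilon$ is \emph{$p$-acyclic} if $\hbar^q\colon C_V^q(\Upsilon)\to C_E^q(\Upsilon)$ is bijective for all $q\geq1$. Taking $N$-invariants preserves bijectivity, so it is equivalent to ask this for every $N$, or for all sufficiently small $N$.

The action of $\G_x$ on $F^q(x)$ factors through a continuous action of $\overline\G_x$. Thus, if the spaces $F^q(x)$ are finite and $N$ is sufficiently small, then $N_x$ acts trivially on $F^q(x)$ for all $x$. We then call $N$ \emph{small} (in degree $q$). For such $N$, the spaces $C^q_V(\Upsilon,N)$ and $C^q_E(\Upsilon,N)$ are the direct sums of the $F^q(x)$ over the vertices and the edges of $X_N$ above $\Upsilon$.

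\begin{proposition}\label{Prop::Criterion}
The following statements hold.
\begin{enumerate}[(a)]
\item On $\Xi$, the map $\hbar^1$ is always injective.
\item The group $\G$ has separable cohomology if and only if $\Xi$ is $p$-acyclic for every prime $p$.
\item If $\G$ has separable cohomology in dimension two, then on $\Xi$ the map $\hbar^1$ is bijective and $\hbar^2$ is injective.
\item If $\Upsilon$ is a connected $p$-acyclic subgraph and $\Lambda=\pi_1(\Gs|_\Upsilon,\Upsilon)\leq\G$, then $\varinjlim_{N\in\Nc}H^q(N\cap\Lambda,\Fp)=0$ for all $q\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the Mayer--Vietoris sequence \cite{Chi76} for the action of $N\in\Nc$ on $T$. Its vertex and edge terms consist of the $N$-invariant families with values in the groups $H^q(N_x,\Fp)$, and it is natural under restriction to smaller $N$. Every such family is determined by finitely many values. So the direct limit over $\Nc$ is an exact sequence
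\[
\cdots\to\varinjlim H^q(N,\Fp)\to C^q_V(\Xi)\xrightarrow{\hbar^q}C^q_E(\Xi)\to\varinjlim H^{q+1}(N,\Fp)\to\cdots.
\]
As $\varinjlim H^1(N,\Fp)=0$, the map $\hbar^0$ is surjective and $\hbar^1$ is injective. Parts (b) and (c) follow from \eqref{Eq::Serre}.

For (d), let $T_\Upsilon$ be the component of the preimage of $\Upsilon$ in $T$ whose stabiliser is $\Lambda$. Form the same limit for the actions of the groups $N\cap\Lambda$ on $T_\Upsilon$. An $(N\cap\Lambda)$-invariant family on $T_\Upsilon$ is the same thing as an $N$-invariant family supported on $NT_\Upsilon$. Hence the new maps $\hbar^q$ are bijective for $q\geq1$. The new map $\hbar^0$ is surjective, since we may extend a family by zero and use surjectivity on $\Xi$. The claim follows by exactness.
\end{proof}

From now on, the fibres are virtually polycyclic. At every end we then have $K(e)=K(v)\cap\widehat{\G_e}$, and at an end of finite index
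\begin{equation}\label{Eq::Index}
[\G_v:\G_e]=[\overline\G_v:\overline\G_e]\,[K(v):K(e)].
\end{equation}
We call an end \emph{dense} if $\overline\G_e=\overline\G_v$. At a given vertex of $X_N$, the number of ends lying above a given end of $\Xi$ is $[N\G_v:N\G_e]$. Thus an end is dense if and only if it lifts uniquely to every $X_N$.

\begin{lemma}\label{Lem::Torsion}
If $\G$ has separable cohomology, then some $N\in\Nc$ is torsion-free. Consequently, every $K(x)$ is torsion-free.
\end{lemma}
\begin{proof}
There are finitely many conjugacy classes of finite subgroups of $\G$. So it suffices to show that each element $z$ of prime order $p$ survives in $\Gh$. We may assume that $z$ lies in a vertex group.

For each vertex $v$ of $\Xi$, choose a finite quotient of $\Gs(v)$ with torsion-free kernel. Let $D$ be a common multiple of the orders of these quotients. Let $\rho_v$ be the $D$-dimensional complex representation of $\Gs(v)$ given by a multiple of the regular representation of the quotient. On every finite subgroup, $\rho_v$ restricts to the $D$-dimensional multiple of the regular representation. On $\langle z\rangle$, its total Chern class modulo $p$ is therefore $(1-u^{p-1})^{D/p}$, where $u\in H^2(\langle z\rangle,\Fp)$ is not nilpotent. Put $j=(p-1)D/p$, and let $c_v\in H^{2j}(\Gs(v),\Fp)$ be the $j$th Chern class of $\rho_v$. On $\langle z\rangle$ it restricts to $\pm u^j$.

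For an edge $e$, the restrictions of $c_{d_0(e)}$ and $c_{d_1(e)}$ to $\Gs(e)$ agree on every finite subgroup. Quillen \cite[Section 14]{Qui71} proved that, in a group of finite virtual cohomological dimension, a mod $p$ class which vanishes on all elementary abelian $p$-subgroups is nilpotent. Hence, for large $k$, the classes $c_v^{p^k}$ agree on all edge groups. By the Mayer--Vietoris sequence, they are the restrictions of a single class in $H^*(\G,\Fp)$. This class has positive degree, is non-zero on $\langle z\rangle$, and is pulled back from $\Gh$. So $\iota(z)\neq1$.

Finally, $K(x)\leq\widehat{N_x}$, and this group is torsion-free when $N$ is.
\end{proof}

When $\G$ has separable cohomology, Lemma~\ref{Lem::Top} thus applies to all the groups $K(x)$, and we may take $N$ to be small in all degrees at once. Moreover, $\hbar^q$ is then surjective on $C_V^q(\Upsilon,N)$ for every subgraph $\Upsilon$, every $N$ and every $q\geq1$, because restriction from $\Xi$ to $\Upsilon$ is a surjective map of complexes.

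\begin{definition}
A \emph{$p$-flow} on a subgraph $\Upsilon$ is an orientation of its edges such that each vertex of $\Upsilon$ is the initial vertex of exactly one edge of $\Upsilon$, and each initial end is dense and has finite index prime to $p$.
\end{definition}

\begin{lemma}\label{Lem::Flow}
Suppose that $\G$ has separable cohomology and that $\Upsilon$ carries a $p$-flow. Then $\Upsilon$ is $p$-acyclic. Along any oriented cycle of the flow, all ends are dense and of finite index.
\end{lemma}
\begin{proof}
Let $N$ be small. By density, sending an edge to its initial vertex is a bijection between the edges and the vertices of $X_N$ above $\Upsilon$. At each initial end, the map $F^q(v)\to F^q(e)$ is injective by \eqref{Eq::Index} and Lemma~\ref{Lem::Top}(b). So $\dim C_V^q(\Upsilon,N)\leq\dim C_E^q(\Upsilon,N)$, and the surjection $\hbar^q$ is a bijection for $q\geq1$.

Along an oriented cycle, neither the Hirsch length of a fibre nor the order of its image in a given finite quotient of $\G$ can decrease. Both are therefore constant.
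\end{proof}

\section{The Cycle Case}\label{Sec::Cycle}
We now show that coprime cycles have separable cohomology, and deduce that the conditions of Theorem~\ref{Thm::A} are sufficient. We then prove a converse for cycles inside a larger graph.

\begin{proposition}\label{Prop::Cycle}
Suppose that $\Xi$ is a coprime cycle. Then:
\begin{enumerate}[(a)]
\item every end is dense;
\item every $K(x)$ is nilpotent and contained in $\widehat{R(\G_x)}$; and
\item $\G$ has separable cohomology.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mu$ be a positive function on the vertices and edges of $\Xi$ such that, at each end, $\mu(v)/\mu(e)$ is an integer dividing the index. The product of these ratios over the initial ends equals their product over the terminal ends. It therefore divides both $n(\Xi)$ and $m(\Xi)$, and so $\mu$ is constant. Taking $\mu(x)=|N\G_x/N|$ proves (a).

By Lemma~\ref{Lem::Radical}, we may also take $\mu(x)=1/\vol(\G_x)$. Thus the edge inclusions induce isomorphisms $Q(\G_e)\to Q(\G_v)$, and the map $\G_x\to Q(\G_x)$ extends to a homomorphism $\G\to Q(\G_x)\rtimes\Z$. The target is virtually polycyclic, so it induces the full profinite topology on $Q(\G_x)$. Hence $K(x)\leq\widehat{R(\G_x)}$.

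Taking $\mu(x)=|\tau(\G_x)|$ shows that $\tau(\G_x)$ is independent of $x\in T$. It is then a finite normal subgroup of $\G$, so $K(x)$ centralises it. By Lemma~\ref{Lem::Radical}(b), the group $K(x)$ is nilpotent. This proves (b).

For (c), fix a prime $p$ and a degree $q\geq1$. Orient the cycle so that $p\nmid n(\Xi)$. Let $S(x)$ be the Sylow $p$-subgroup of $K(x)$. By (b), we have $F^q(x)=H^q(S(x),\Fp)$, and this space is finite. By \eqref{Eq::Index},
\[
S(d_0e)=S(e)\leq S(d_1e)
\]
for every edge $e$ of $T$. Let $N$ be small in degrees $1$ and $q$. By (a), the graph $X_N$ is an oriented cycle. In either degree, write $\hbar=\beta-\alpha$, where $\alpha$ and $\beta$ are the restrictions from initial and terminal vertices. The map $\alpha$ is bijective. Setting $\phi=\alpha^{-1}\beta$, we have
\begin{equation}\label{Eq::Shift}
(\phi^ks)(v_0)=s(v_k)|_{S(v_0)}
\end{equation}
for every oriented path $v_0,\ldots,v_k$ in $T$. Since $\hbar=\alpha(\phi-1)$, it suffices by Proposition~\ref{Prop::Criterion}(b) to show that $\phi$ is nilpotent on $C^q_V(\Xi,N)$.

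We first treat degree $1$. If $\phi$ is not nilpotent on the finite space $C_V^1(\Xi,N)$, then $\phi^ks=s$ for some $s\neq0$ and $k\geq1$. Choose an integer function $\lambda$ on the vertices of $T$ which increases by $1$ along every edge and vanishes at a vertex where $s$ is non-zero. Define
\[
s'(v)=(\phi^js)(v),\qquad\text{where } j\geq0 \text{ and } j\equiv-\lambda(v)\pmod k.
\]
This family is non-zero, and it is invariant under the subgroup of $N$ which preserves $\lambda$ modulo $k$. That subgroup belongs to $\Nc$. By \eqref{Eq::Shift} we have $\hbar^1s'=0$, contradicting Proposition~\ref{Prop::Criterion}(a).

So $\phi^k=0$ in degree $1$ for some $k$. Every element of $F^1(v_k)$ is a value of an $N$-invariant family. Hence \eqref{Eq::Shift} shows that $S(v_0)$ lies in the Frattini subgroup $\Phi(S(v_k))$ for every oriented path of length $k$. Iterating, we find that $S(v_0)\leq\Phi^j(S(v_{jk}))$ for every oriented path of length $jk$.

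As $S(v)$ is finitely generated, the groups $\Phi^j(S(v))$ form a neighbourhood basis of the identity. So the finite group $H^q(S(v),\Fp)$ restricts to zero on $\Phi^j(S(v))$ for large $j$. There are finitely many orbits of vertices, so one $j$ works for all $v$. Then $\phi^{jk}=0$ in degree $q$, as required.
\end{proof}

\begin{corollary}\label{Cor::Sufficient}
Suppose that all defective edges of $\Xi$ lie in a union of pairwise disjoint coprime cycles. Then $\G$ has separable cohomology.
\end{corollary}
\begin{proof}
Collapse each of the cycles to a vertex. By Proposition~\ref{Prop::Cycle}, this expresses $\G$ as a graph of groups whose fibres have separable cohomology. No edge of the new graph is defective, so no vertex is, by Lemma~\ref{Lem::Full}. All the spaces $F^q(x)$ with $q\geq1$ therefore vanish, and Proposition~\ref{Prop::Criterion}(b) applies.
\end{proof}

Call $x\in T$ \emph{orientable} if $\omega_{\G_x}$ is trivial on $K(x)$.

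\begin{proposition}\label{Prop::Converse}
Suppose that $\G$ has separable cohomology. Let $\Upsilon\subseteq\Xi$ be a cycle whose vertices and edges are orientable, and whose ends are dense and of finite index. Then $\Upsilon$ is coprime, and $\G$ induces the full profinite topology on $\Lambda=\pi_1(\Gs|_\Upsilon,\Upsilon)$.
\end{proposition}
\begin{proof}
Suppose that a prime $p$ divides both $n(\Upsilon)$ and $m(\Upsilon)$. By \eqref{Eq::Index}, the index of each end of $\Upsilon$ equals $[K(v):K(e)]$. So $d=\dim_pK(x)$ is constant along $\Upsilon$, and it is positive by Lemma~\ref{Lem::Torsion}. The spaces $F^d(x)$ are one-dimensional by Lemma~\ref{Lem::Orientable}.

Let $N$ be small. By density, each component of $X_N$ above $\Upsilon$ is a cycle covering $\Upsilon$. On such a component, $\hbar^d$ is a square matrix with determinant $\pm\prod a_i\pm\prod b_i$, where the scalars $a_i$ and $b_i$ are the restriction maps at the initial and terminal ends. By Lemma~\ref{Lem::Top}(b), some $a_i$ and some $b_i$ vanish. This contradicts the surjectivity of $\hbar^d$. Hence $\Upsilon$ is coprime.

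For every prime $p$, one of the two orientations of $\Upsilon$ is now a $p$-flow, so $\Upsilon$ is $p$-acyclic by Lemma~\ref{Lem::Flow}. Put
\[
J=\ker\big(\widehat\Lambda\to\Gh\big)=\bigcap_{N\in\Nc}\widehat{N\cap\Lambda}.
\]
The group $\Lambda$ has separable cohomology by Proposition~\ref{Prop::Cycle}. So Proposition~\ref{Prop::Criterion}(d) gives
\begin{equation}\label{Eq::Acyclic}
H^q(J,\Fp)=\varinjlim H^q(N\cap\Lambda,\Fp)=0\qquad\text{for all $q\geq1$ and all $p$.}
\end{equation}
If $N$ is torsion-free, then $N\cap\Lambda$ has finite cohomological dimension and separable cohomology. Hence $J$ is torsion-free.

By Proposition~\ref{Prop::Cycle}(a), the closure in $\widehat\Lambda$ of a vertex group $\G_v\leq\Lambda$ is normal, with quotient $\widehat\Z$. The corresponding map $\Lambda\to\Z$ extends to $\G$, so $J$ lies in this closure. Thus $J\cong K(v)/K_0$, where $K_0=\ker(\widehat{\G_v}\to\widehat\Lambda)$.

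Fix $p$, and let $d=\dim_pK(v)$ and $d'=\dim_pK_0$. Lemmata~\ref{Lem::Top}(c) and~\ref{Lem::Orientable} yield
\[
0\neq H^d(K(v),\Fp)\cong H^{d-d'}\big(J,H^{d'}(K_0,\Fp)\big).
\]
The coefficient module is one-dimensional. The action on it is trivial, since $J$ has no non-trivial finite abelian quotient by \eqref{Eq::Acyclic}. Applying \eqref{Eq::Acyclic} again, we get $\dim_pJ=d-d'=0$. So all Sylow subgroups of the torsion-free group $J$ are finite, and $J=1$.
\end{proof}

\section{The General Case}\label{Sec::General}
This section contains the proof that the conditions of Theorem~\ref{Thm::A} are necessary. For a prime $p$, let $\Xi_p$ be the set of those $x\in\Xi$ with $\dim_pK(x)>0$. It is a subgraph, because $K(e)\leq K(v)$ at every end. If $\G$ has separable cohomology, then $\bigcup_p\Xi_p$ is the set of defective vertices and edges, by Lemma~\ref{Lem::Torsion}.

\begin{proposition}\label{Prop::Matching}
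Suppose that $\G$ has separable cohomology. Suppose also that $p=2$, or that all vertices and edges are orientable. Then $\Xi_p$ carries a $p$-flow.
\end{proposition}
\begin{proof}
Let $Y_d$ be the subgraph on which $\dim_pK(x)\geq d$. It is empty for large $d$, and $Y_1=\Xi_p$. We show by downward induction on $d\geq1$ that $Y_d$ carries a $p$-flow. Assume this for $Y_{d+1}$, and put $Z=Y_d-Y_{d+1}$.

Let $N$ be small. Both $\Xi$ and $Y_{d+1}$ are $p$-acyclic, the latter by Lemma~\ref{Lem::Flow}. So $\hbar^d$ restricts to a bijection between the spaces of $N$-invariant families which vanish above $Y_{d+1}$. The space $F^d(x)$ is zero outside $Y_d$ and one-dimensional on $Z$, by Lemmata~\ref{Lem::Top} and~\ref{Lem::Orientable}. Writing $Z_N$ for the preimage of $Z$ in $X_N$, we obtain an invertible matrix whose rows and columns are indexed by the edges and vertices in $Z_N$.

Call an end of an edge $e\in Z_N$ \emph{live} if its vertex $v$ lies in $Z_N$ and $p\nmid[K(v):K(e)]$. By Lemma~\ref{Lem::Top}(b), exactly the live ends make a non-zero contribution to the matrix. In particular, every edge in $Z_N$ has a live end.

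Consider the graph formed by the vertices in $Z_N$ and the edges with two live ends. For a component $C$ of this graph, let $a(C)$ be the number of edges which have exactly one live end, that end being at a vertex of $C$. The matrix decomposes into blocks indexed by the components, and each block must be square. Thus
\begin{equation}\label{Eq::Square}
|V(C)|=|E(C)|+a(C).
\end{equation}

We claim that $a(C)\neq0$. Suppose otherwise, and let $\widetilde C$ be a component of the preimage of $C$ in $T$. All restriction maps within the tree $\widetilde C$ are isomorphisms. So the families on $\widetilde C$ which are compatible under restriction form a one-dimensional space; let $s$ span it. The stabiliser of $\widetilde C$ in $N$ acts on $s$ by a character with values in $\Fp^\times$. Since $N$ is small, this character is trivial on vertex stabilisers, and so factors through $\pi_1(C)$. Now $\pi_1(C)$ is a free factor of $\pi_1(X_N)$, which is a quotient of $N$. Hence the character extends to $N$.

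It follows that $s$ is fixed by the stabiliser of $\widetilde C$ in $N'=[N,N]N^{p-1}\in\Nc$. The $N'$-translates of $s$, extended by zero, then define a non-zero element of $C_V^d(\Xi,N')$. It is killed by $\hbar^d$, because no live end leaves $\widetilde C$. This contradicts the $p$-acyclicity of $\Xi$ and proves the claim.

As $C$ is connected, \eqref{Eq::Square} now shows that $C$ is a tree and $a(C)=1$. Orient the unique attached edge away from its live end, and orient all edges of $C$ towards that end. Every edge in $Z_N$ now starts at a live end, and every vertex in $Z_N$ is the initial vertex of exactly one such edge.

No choices were made, so this orientation is invariant under $\G/N$ and descends to $Z$. The stabiliser in $\G/N$ of a vertex in $Z_N$ fixes its outgoing edge. Hence $N\G_v=N\G_e$ at every initial end. There are only finitely many orientations of the edges in $Z$, so one of them occurs for a cofinal set of subgroups $N$. For this orientation, every initial end is dense. At such an end,
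\[
h(\G_e)=d+\dim_p\overline\G_e=d+\dim_p\overline\G_v=h(\G_v),
\]
so the index is finite. By \eqref{Eq::Index} it equals $[K(v):K(e)]$, which is prime to $p$. Together with the flow on $Y_{d+1}$, this gives a $p$-flow on $Y_d$.
\end{proof}

The flow at the prime $2$ allows us to remove the orientability hypothesis.

\begin{lemma}\label{Lem::AllOrientable}
If $\G$ has separable cohomology, then all vertices and edges are orientable.
\end{lemma}
\begin{proof}
Give $\Xi_2$ a $2$-flow, and let $\Upsilon$ be an oriented cycle of it. By Lemma~\ref{Lem::Flow}, the cycle $\Upsilon$ is $2$-acyclic and its ends are dense and of finite index. Regard the restriction of $\omega_{\G_v}$ to $K(v)$ as an element of $H^1(K(v),\mathbb F_2)$. These classes form a $\G$-invariant family above $\Upsilon$. It is killed by $\hbar^1$, since $\omega$ is compatible with passage to subgroups of finite index. So the family is zero, and the vertices and edges of $\Upsilon$ are orientable.

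By Proposition~\ref{Prop::Converse}, the cycle $\Upsilon$ is coprime, and the groups $K(x)$ along it are the same whether computed in $\G$ or in $\pi_1(\Gs|_\Upsilon,\Upsilon)$. By Proposition~\ref{Prop::Cycle}(b), they act trivially on $V(\G_x)\otimes\Q_3$.

Say that $x$ is \emph{unipotent} if every pro-$2$ subgroup of $K(x)$ acts on $V(\G_x)\otimes\Q_3$ by unipotent maps. We have shown that the vertices of oriented cycles in $\Xi_2$ are unipotent. Vertices outside $\Xi_2$ are trivially unipotent. An edge at a unipotent vertex is unipotent, by the divisibility of characteristic polynomials noted in Section~\ref{Sec::Prelim}. If an edge $e$ of $\Xi_2$ is unipotent, then so is its initial vertex $v$. Indeed, the modules $V(\G_v)$ and $V(\G_e)$ agree, and $K(e)$ contains a Sylow $2$-subgroup of $K(v)$.

The flow leads from every vertex of $\Xi_2$ to an oriented cycle, so every $x$ is unipotent. The determinant $\omega_{\G_x}$ is thus trivial on a Sylow $2$-subgroup of $K(x)$. As it takes values in $\{\pm1\}$, it is trivial on $K(x)$.
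\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::A}]
Sufficiency follows from Corollary~\ref{Cor::Sufficient}. Conversely, assume that $\G$ has separable cohomology. By Proposition~\ref{Prop::Matching} and Lemma~\ref{Lem::AllOrientable}, each $\Xi_p$ carries a $p$-flow.

We claim that every vertex $v$ of $\Xi_p$ has an incoming edge in this flow. If not, then the initial end of the outgoing edge $e$ is the only end of $\Xi_p$ at $v$, and $e$ is not a loop. Since the graph of groups is reduced, some prime $\ell$ divides the index of this end. The end is dense, so $\ell$ divides $[K(v):K(e)]$, and $v\in\Xi_\ell$. The $\ell$-flow provides an end at $v$ of finite index prime to $\ell$, belonging to some edge $f$. It differs from the end of $e$. But $K(f)$ is open in $K(v)$, so $f\in\Xi_p$, a contradiction.

The graph $\Xi_p$ has equally many edges and vertices, so the claim shows that it is a disjoint union of oriented cycles. Let $\Upsilon$ be one of them. By Lemma~\ref{Lem::Flow} and Proposition~\ref{Prop::Converse}, it is coprime, and $\G$ induces the full profinite topology on its fundamental group. If $n(\Upsilon)=m(\Upsilon)=1$, then that group is virtually polycyclic and no vertex of $\Upsilon$ is defective, which is false. So $\Upsilon$ is strictly coprime.

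For every prime $\ell$, the function $\dim_\ell K(x)$ is constant along $\Upsilon$. Hence $\Upsilon$ is either a component of $\Xi_\ell$ or disjoint from it. We conclude that the defective subgraph $\bigcup_p\Xi_p$ is a disjoint union of strictly coprime cycles. This gives (2).

To obtain (1), let $\Upsilon$ be any strictly coprime cycle. Its ends are dense, by Proposition~\ref{Prop::Cycle}(a) applied to its fundamental group. Let $p$ divide one of its indices. By \eqref{Eq::Index} and Lemma~\ref{Lem::Torsion}, some vertex of $\Upsilon$ lies in $\Xi_p$, and hence all of $\Upsilon$ does. So $\Upsilon$ is a component of the defective subgraph.
\end{proof}

Corollary~\ref{Cor::Eff} follows from Theorem~\ref{Thm::A} and Lemma~\ref{Lem::Full}.

\begin{proof}[Proof of Theorem~\ref{Thm::B}]
Let $A$ be a normal subgroup as in (2a). Every finite-index subgroup of a vertex group contains a characteristic subgroup $A'$ of finite index in $A$. The group $\G/A'$ is the fundamental group of a graph of finite groups, so it is residually finite. This gives (2b). Conversely, if (2b) holds, choose $N\in\Nc$ with $N_v\leq\G_e$ at every end. Then $N_x$ is independent of $x\in T$, and so is a normal subgroup as in (2a).

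Each of (1) and (2) implies cohomological separability, by Corollary~\ref{Cor::Sufficient}. Suppose now that $\G$ has separable cohomology. As all indices are finite, each $\Xi_p$ is either empty or all of $\Xi$. If all of them are empty, then (2b) holds. Otherwise $\Xi$ is a coprime cycle, by the proof of Theorem~\ref{Thm::A}.

For fibres $\Z^r$, the modular homomorphism is the conjugation action on $\G_v\otimes\Q$. A subgroup as in (2a) is an invariant lattice. Conversely, a multiple of an invariant lattice lies in all the fibres and is normal in $\G$; compare \cite[Section 2]{LS23}.
\end{proof}

\section{Free Abelian Fibres}\label{Sec::Ab}
We prove the three parts of Theorem~\ref{Thm::C} in turn, assuming as we may that $\ggx$ is reduced. Each $K(x)$ is now abelian and torsion-free. So $F^q(x)=\bigwedge^qF^1(x)$, we have $\dim F^1(x)=\dim_pK(x)$, and every $N\in\Nc$ is small. Write $h(x)$ for the rank of $\G_x$.

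Call a prime \emph{exceptional} if it divides the order of the torsion subgroup of $\G_v/\G_e$ at some end. There are finitely many of these. If $\ell$ is not exceptional, then the family $(\ell^k\Gs(x))_x$ is compatible for every $k$, so $\dim_\ell K(x)=0$ for all $x$.

\begin{proof}[Proof of Theorem~\ref{Thm::C}(1)]
By Proposition~\ref{Prop::Criterion}(c), the map $\hbar^1$ is bijective and $\hbar^2$ is injective, for every $p$ and at every level $N$. Choose $N$ with $[N\G_v:N\G_e]=[\overline\G_v:\overline\G_e]$ at all ends of finite index. By \eqref{Eq::Index}, we have $[N_v:N_e]=[K(v):K(e)]$ at these ends. The group $N$ is the fundamental group of a graph of groups over $X_N$, with the same kernels $K(x)$. By Corollary~\ref{Cor::Sufficient}, it suffices to show that the defective edges of $X_N$ form disjoint coprime cycles.

Put $\delta(x)=\sum_p\dim_pK(x)$, which is finite and is positive exactly when $x$ is defective. Take a non-exceptional prime $\ell\nmid[\G:N]$. For each $k\geq0$, there is $N^{(k)}\in\Nc$ which meets every $\G_x$ in $N_x\cap\ell^k\G_x$. The number of lifts of $x\in\Xi$ to $X_{N^{(k)}}$ is $[\G:N^{(k)}]\,\ell^{-kh(x)}/[\G_x:N_x]$. Comparing the dimensions of the source and target of $\hbar^1$, and summing over $p$, gives
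\[
\sum_{v\in V(\Xi)}\frac{\delta(v)\,\ell^{-kh(v)}}{[\G_v:N_v]}=\sum_{e\in E(\Xi)}\frac{\delta(e)\,\ell^{-kh(e)}}{[\G_e:N_e]}.
\]
The functions $k\mapsto\ell^{-kh}$ are linearly independent. So for each $h$ we have
\begin{equation}\label{Eq::Balance}
\sum_{v\in V(X_N),\ h(v)=h}\delta(v)=\sum_{e\in E(X_N),\ h(e)=h}\delta(e).
\end{equation}

We prove by induction on $h$ that each defective edge of rank $h$ in $X_N$ has both endpoints of rank $h$, and that each defective vertex of rank $h$ carries exactly two ends of defective edges. Let $v$ be such a vertex. By induction, every defective edge $e$ at $v$ has rank $h$, so $\delta(e)=\delta(v)$.

If there is no such end at $v$, then $\hbar^1$ kills $F^1(v)$, which is non-zero for some $p$. This is impossible. If there is exactly one, then $F^1(v)\to F^1(e)$ is injective for all $p$, so $K(e)=K(v)$. Uniqueness also shows that $N\G_v=N\G_e$ and that $e$ does not lie above a loop of $\Xi$. By the choice of $N$ and \eqref{Eq::Index}, we get $\G_e=\G_v$, contradicting reducedness.

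So there are at least two such ends at every defective vertex of rank $h$. Count all these ends with weight $\delta$. The total is at least twice the left side of \eqref{Eq::Balance}, and at most twice the right side. Equality in both estimates completes the induction. The defective subgraph of $X_N$ is therefore a disjoint union of cycles whose ends have finite index.

Suppose that a prime $p$ divides both $n(\Upsilon)$ and $m(\Upsilon)$ for one of these cycles. At an end of $\Upsilon$, the map $F^1(v)\to F^1(e)$ has non-zero kernel if $p$ divides the index, and is an isomorphism otherwise. Ends with non-zero kernel occur among both the initial and the terminal ends. Going round $\Upsilon$, we thus find a terminal one such that the next one is initial. Between them lies an arc $I$, possibly a single vertex, along which all restriction maps are isomorphisms.

Identify the spaces $F^1(x)$ for $x\in I$, and take non-zero vectors $u$ and $w$ in the kernels at the two bounding ends. If $u$ and $w$ are proportional, then the family equal to $u$ on $I$ and zero elsewhere is killed by $\hbar^1$. If not, then the family equal to $u\wedge w$ on $I$ and zero elsewhere is non-zero and killed by $\hbar^2$. Both cases contradict injectivity, so $\Upsilon$ is coprime.
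\end{proof}

The next argument adapts ideas from \cite{HWW18} and \cite[Section 3]{LS23}: residual finiteness forces edge groups to be closed, and closed edge groups become pure in a subgroup of finite index.

\begin{proof}[Proof of Theorem~\ref{Thm::C}(2)]
Call an edge \emph{ascending} if it has an end of index $1$, and \emph{strictly ascending} if its other end has larger index. By reducedness, ascending edges are loops, and hence coprime cycles. We take closures in the profinite topology of $\G$. This topology is Hausdorff, so the closure of a subgroup centralises everything that the subgroup centralises, and closures of abelian subgroups are abelian.

Let $e\in T$ be a non-ascending edge with endpoints $v$ and $w$. An element of the closure of $\G_e$ centralises $\G_v$ and $\G_w$, so it preserves their fixed subtrees. These subtrees are disjoint and joined by $e$. So the element fixes $e$, and $\G_e$ is closed.

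Next, a vertex with a strictly ascending loop $e$ carries no other ascending loop $e'$. Otherwise, $T$ contains a geodesic $u,v,v',u'$ whose edges lie above $e,e',e$, such that $\G_u$ does not fix its first edge and $\G_{u'}$ does not fix its last. By Proposition~\ref{Prop::Cycle}(a), the four stabilisers have the same closure, so $\G_u$ centralises $\G_{u'}$. Then $\G_u$ fixes the point nearest to $u$ in the fixed subtree of $\G_{u'}$. That point is $u'$, a contradiction.

For a vertex $v$ of $\Xi$, let $B_v=\Gs(v)$ if $v$ carries no strictly ascending loop. Otherwise, let $B_v$ be the ascending union of the conjugates of $\Gs(v)$ under the powers of the stable letter of this loop. In both cases, $B_v$ embeds in $\Z[1/n]^{h(v)}$ for some $n$, and is normalised by the stable letters of the ascending loops at $v$.

At each end of a non-ascending edge $e$, the group $B_v/\Gs(e)$ is residually finite, because $\Gs(e)$ is closed. Its torsion subgroup is a finite direct sum of cyclic and quasicyclic groups, and so is finite. Using closedness again, choose $N\in\Nc$ which, at all these ends, meets the preimage of this torsion subgroup inside $\Gs(e)$. Then $(N\cap B_v)/(N\cap\Gs(e))$ is torsion-free.

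For $k\geq1$, put $M_v=\Gs(v)\cap k(N\cap B_v)$, a subgroup of finite index in $\Gs(v)$. At either end of a non-ascending edge $e$, the preimage of $M_v$ is $k(N\cap\Gs(e))$. The two preimages also agree for an ascending loop, since its stable letter normalises $k(N\cap B_v)$. We obtain a compatible family with $M_e\leq k\Gs(e)$ for every edge which is not strictly ascending. So the defective edges are among the strictly ascending loops. These are disjoint, and Corollary~\ref{Cor::Sufficient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::C}(3)]
We can reduce the graph of groups and list its strictly coprime cycles. By Theorem~\ref{Thm::A}, it remains to decide whether a given edge $e$ is defective.

Compatible families decompose as products over the primes. So $e$ is not defective if and only if the following holds for every $p$: for each non-zero $\lambda\in\Z_p$, there is a compatible family of open subgroups $L_x\leq\Gs(x)\otimes\Z_p$ with $L_e\leq\lambda(\Gs(e)\otimes\Z_p)$. This is automatic unless $p$ is exceptional, and the exceptional primes can be computed.

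Writing each $L_x$ as the image of a non-singular matrix turns the condition into a first-order sentence about the ring $\Z_p$. By Ax--Kochen \cite{AK65} and Ershov \cite{Ers65}, the theory of the valued field $\Q_p$ has an explicit complete recursive axiomatisation. It is therefore decidable, uniformly in $p$.
\end{proof}

We end with two examples which show that parts (1) and (2) of Theorem~\ref{Thm::C} do not extend to virtually nilpotent fibres.

\begin{example}\label{Ex::Heis}
Let $H=\langle a,b\rangle$ be the integral Heisenberg group, and put $c=[a,b]$. Let $\G$ be obtained from $H$ by adjoining three stable letters which conjugate $a$, $b$ and $ab$ to $c$. In a finite quotient of $\G$, these four elements have the same order $k$. The identity $(ab)^k=a^kb^kc^{\pm k(k-1)/2}$ forces $k$ to be odd. So the edges are defective, and $\G$ does not have separable cohomology by Theorem~\ref{Thm::A}.

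For odd $k$, all four elements have order $k$ in the Heisenberg group over $\Z/k$. The congruence subgroups of odd level therefore give compatible families. The trivial subgroup and the four cyclic subgroups are defined by polynomial equations in the matrix entries, so they are closed in the resulting topology. As in Lemma~\ref{Lem::Full}, it follows that $\G$ is residually finite.
\end{example}

\begin{example}\label{Ex::Two}
Let $W=\{x\in\Z^6:\sum x_i=0\}\rtimes S_6$, and write $\epsilon_i$ for the standard basis vectors. Any element of $W$ which maps to a transposition generates $W$ normally. The elements
\[
a_0=(\epsilon_1+\epsilon_2-2\epsilon_3)(1\,2),\qquad b_0=(\epsilon_4+\epsilon_5-2\epsilon_6)(4\,5)
\]
are conjugate and generate a copy of $\Z^2$. In a further copy of $W$, put $z=(1\,2)$, $a=\epsilon_3-\epsilon_4$ and $b=\epsilon_5-\epsilon_6$. Amalgamate three copies of $W$ to this one, identifying $(a_0,b_0)$ with $(a,b)$, $(a^2,b)$ and $(az,b)$ respectively. Call the resulting group $\G_0$.

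In a finite quotient of $\G_0$, the elements $a$, $a^2$ and $az$ are conjugate. Hence $a$ and $az$ have odd order, and $z$ is trivial. It follows that all four copies of $W$ die. So $\G_0$ has no non-trivial finite quotient, and in particular is perfect.

Its universal central extension $\G$ is again a reduced tree of finitely generated virtually nilpotent groups with $\Gh=1$. As $H_1(\G,\Z)=H_2(\G,\Z)=0$, the group $\G$ has separable cohomology in dimensions at most two. By Corollary~\ref{Cor::Eff}, it does not have separable cohomology.
\end{example}

\begin{thebibliography}{HWW18}
\bibitem[AK65]{AK65} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields II}, Amer. J. Math. \textbf{87} (1965), 631--648.
\bibitem[BK26]{BK26} L.~Barroso Rocha and D.~H.~Kochloukova, \emph{On the residual finiteness of the non-abelian exterior square of some Artin groups, constructible soluble groups, generalised Baumslag--Solitar groups and $SL_n(\Z)$}, arXiv:2610.02243.
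\bibitem[Bau63]{Bau63} G.~Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. \textbf{106} (1963), 193--209.
\bibitem[Chi76]{Chi76} I.~M.~Chiswell, \emph{Exact sequences associated with a graph of groups}, J. Pure Appl. Algebra \textbf{8} (1976), 63--74.
\bibitem[CW24]{CW24} W.~D.~Cohen and J.~Wykowski, \emph{Cohomological separability of Baumslag--Solitar groups and their generalisations}, arXiv:2406.03960.
\bibitem[Ers65]{Ers65} Yu.~L.~Ershov, \emph{On the elementary theory of maximal normed fields}, Dokl. Akad. Nauk SSSR \textbf{165} (1965), 21--23.
\bibitem[GJZ08]{GJZ08} F.~Grunewald, A.~Jaikin-Zapirain and P.~A.~Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. \textbf{144} (2008), 53--72.
\bibitem[HWW18]{HWW18} N.~Hoda, D.~T.~Wise and D.~J.~Woodhouse, \emph{Residually finite tubular groups}, arXiv:1811.08098.
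\bibitem[Laz65]{Laz65} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).
\bibitem[LM21]{LM21} I.~J.~Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. \textbf{25} (2021), 1819--1860.
\bibitem[LS23]{LS23} J.~Lopez de Gamiz Zearra and S.~Shepherd, \emph{Separability properties of higher-rank GBS groups}, arXiv:2309.14527.
\bibitem[Lor10]{Lor10} K.~Lorensen, \emph{Ascending HNN extensions of polycyclic groups have the same cohomology as their profinite completions}, arXiv:1009.2645.
\bibitem[Qui71]{Qui71} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring II}, Ann. of Math. \textbf{94} (1971), 573--602.
\bibitem[Rob96]{Rob96} D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.
\bibitem[Seg83]{Seg83} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.
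\bibitem[Ser65]{Ser65} J.-P.~Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965), 413--420.
\bibitem[Ser80]{Ser80} J.-P.~Serre, \emph{Trees}, Springer, 1980.
\bibitem[Ser97]{Ser97} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.
\bibitem[WZ10]{WZ10} H.~Wilton and P.~Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata \textbf{147} (2010), 29--45.
\end{thebibliography}
\end{document}
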